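# MIMO Multiple Access Wiretap Channels with an Arbitrarily Varying Eavesdropper and Any Number of Users

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Gaussian MIMO multiple access wiretap channel whose eavesdropper has $N_E$ antennas and an unknown, arbitrarily varying channel. For two users, the secure degrees of freedom (s.d.o.f.) region is known to be achieved by time sharing among orthogonal allocations of the receive dimensions. We treat any number of users and prove three results.

First, the secrecy capacity region lies, up to $O(\log\log P)$ bits, inside the ordinary capacity region with the rate of each user scaled by $1-N_E/r_k$, where $r_k$ is the rank of its channel. For channels in general position, this determines the s.d.o.f. region to within $N_E$ in total, whatever the numbers of users and antennas. It determines the region exactly when the users have $M$ antennas each and the receiver has a multiple of $M$.

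Second, the two-user formula is false for three users. With two antennas per user, three at the receiver and one at the eavesdropper, it gives a sum s.d.o.f. of $1$, whereas $13/12$ is achievable.

Third, the formula becomes exact for all numbers of users and antennas once the main channel has a fast fading component, however small, that the transmitters do not know. In that case we find the secrecy capacity region to within $O(\log\log P)$ bits.

## I. INTRODUCTION

In Shannon's theory of secrecy [1], confidentiality is paid for with a shared key. Wyner [2], and then Csiszár and Körner [3], showed that an advantage in the channel can take the place of the key. With several transmitters, such an advantage can be created by cooperative jamming and signal alignment [4]–[6]. These techniques use knowledge of the eavesdropper's channel, which a passive adversary has no reason to provide.

He and Yener [7] removed this knowledge altogether. Their eavesdropper is noiseless, its channel may change arbitrarily at every channel use, and only its number of antennas $N_E$ is known. They showed that a single link loses exactly $N_E$ degrees of freedom. They also solved the two-user multiple access and broadcast channels with equal numbers of antennas, and left unequal numbers open. He, Khisti and Yener settled the two-user cases [8], [9]. For multiple access, it is optimal to give the users orthogonal receive dimensions, to let each user sacrifice $N_E$ of them, and to time share. The converse in [8] diagonalizes the two channel matrices simultaneously, which is not possible in general for more users.

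This leaves a basic question unanswered. Suppose that many users with $M$ antennas each transmit to a receiver with $N=qM$ antennas. Every user must protect itself with its own randomness, since the eavesdropper may listen to that user alone. Orthogonal transmission therefore loses $qN_E$ degrees of freedom. However, the users know the main channel and could try to align their randomness at the receiver. Pooling them into two groups and applying [8] proves a loss of at most $2N_E$. *Is the cost of an unknown eavesdropper a fixed overhead, or a fixed fraction of the capacity of the system?*

The main contribution of this work is a converse, valid for all codes and all channel matrices, which shows that the cost is a fixed fraction. In the setting above, for channels in general position, the sum s.d.o.f. is exactly $N(1-N_E/M)$. For example, with $N=64$, $M=2$ and $N_E=1$ it is $32$, while pooling gives no bound below $62$.

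It is then natural to expect that the formula of [8] holds for any number of users. We show that it fails for three. A scheme that combines unequal antenna powers with artificial noise aligned across channel uses does strictly better. Thus alignment is useful even when nothing is known about the eavesdropper's channel. We also show that this gain requires exact knowledge of the main channel: under any fast fading perturbation, the formula of [8] holds for all numbers of users and antennas.

We do not obtain the exact region for every static channel. In the three-user example, the sum s.d.o.f. is only placed between $13/12$ and $3/2$.

Section II describes the models and Section III states the results. Sections IV and V prove them for static and fading main channels respectively. Section VI discusses the scope of the results and related work, and Section VII concludes.

## II. SYSTEM MODELS

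### A. The $K$-User MIMO MAC Wiretap Channel

User $k$ has $M_k$ antennas, the receiver has $N$, and the eavesdropper has $N_E\ge1$. At channel use $i$,

$$\mathbf Y(i)=\sum_{k=1}^K\mathbf H_k(i)\mathbf X_k(i)+\mathbf Z(i),\qquad \tilde{\mathbf Y}(i)=\sum_{k=1}^K\tilde{\mathbf H}_k(i)\mathbf X_k(i), \tag{1}$$

where the $\mathbf Z(i)$ are independent $\mathcal{CN}(0,\mathbf I)$. The sequence $\{\tilde{\mathbf H}_k(i)\}$, which we index by $\gamma$, is arbitrary and unknown to the legitimate parties.

User $k$ computes $\mathbf X_k^n$ from a uniform message $W_k$ of rate $R_k$ and from private randomness. The users are independent, and

$$\frac1n\sum_{i=1}^n\mathrm E\|\mathbf X_k(i)\|^2\le P_k .$$

We take $P_k\ge4$ and write $P=\max_kP_k$. Logarithms are to base 2. We require a vanishing probability of decoding error, and strong secrecy uniformly over the states:

$$\lim_{n\to\infty}\sup_\gamma I(W_1,\dots,W_K;\tilde{\mathbf Y}^n_\gamma)=0. \tag{2}$$

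A rate tuple is achievable if it lies in the closure of the tuples meeting these requirements. The s.d.o.f. region $\mathcal D$ is the set of limit points of $(R_1,\dots,R_K)/\log P$ over achievable tuples, as $P_1=\dots=P_K=P\to\infty$.

### B. The Main Channel

For a set $S$ of users, write $M(S)=\sum_{k\in S}M_k$, and similarly for other quantities indexed by users.

*Static main channel.* This is the model of [7], [8]. Here $\mathbf H_k(i)=\mathbf H_k$ is fixed and known to everyone. By moving gains into the powers, we may assume that each $\mathbf H_k$ has operator norm at most one. Let $r(S)$ be the rank of $[\mathbf H_k]_{k\in S}$, and let $r_k=r(\{k\})$. The channel is *in general position* if $r(S)=\min\{N,M(S)\}$ for all $S$.

*Fading main channel.* The matrices are i.i.d. over time. Their entries are independent, with bounded densities and finite second moments. The receiver knows the realizations, and the users know only the law. Examples are Rayleigh fading, and a known matrix plus an arbitrarily small Gaussian perturbation. Here we put $r(S)=\min\{N,M(S)\}$.

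## III. MAIN RESULTS

Let $[x]^+=\max\{x,0\}$. The region of orthogonal transmission with time sharing is

$$\mathcal D_0=\mathrm{co}\bigcup_{\substack{t\in\mathbb Z_+^K\\ t(S)\le r(S)\ \forall S}}\big\{d:\ 0\le d_k\le[t_k-N_E]^+\ \ \forall k\big\}. \tag{3}$$

The theorem of [8] states that $\mathcal D=\mathcal D_0$ for static channels with $K=2$.

*Theorem 1:* For every static main channel, $\mathcal D_0\subseteq\mathcal D$. Conversely, every achievable tuple has $R_k=0$ whenever $r_k\le N_E$. For every set $S$ of users with $r_k>N_E$, it satisfies

$$\sum_{k\in S}\frac{r_k}{r_k-N_E}\,R_k\le\log\det\Big(\mathbf I+\sum_{k\in S}P_k\mathbf H_k\mathbf H_k^H\Big)+c\log\log P, \tag{4}$$

where $c$ depends only on $K$ and $N$.

*Corollary 1:* Let the static main channel be in general position.

(a) For every $d\in\mathcal D$ there is a $d'\in\mathcal D_0$ with $\sum_k|d_k-d_k'|<N_E$.

(b) If $M_k=M>N_E$ for all $k$, and $N=qM$ for an integer $q$, then

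$$\mathcal D=\mathcal D_0=\Big\{d:\ 0\le d_k\le M-N_E,\ \ \sum_kd_k\le q(M-N_E)\Big\}.$$

The gap in part (a) cannot be removed in general.

*Theorem 2:* Let $K=3$, $M_k=2$, $N=3$ and $N_E=1$. Suppose that the static matrices $\mathbf H_k$ have rank two and that their column spaces have no common nonzero vector, as holds for almost every channel. Then

$$\max_{d\in\mathcal D_0}\sum_kd_k=1,\qquad\text{but}\qquad\frac{13}{12}\le\max_{d\in\mathcal D}\sum_kd_k\le\frac32 .$$

For the fading model, call a rate tuple *$\Delta$-feasible* if there is a finite-valued random vector $(p_1,\dots,p_K)$, independent of the fading and with $1\le p_k\le P_k$, such that

$$\sum_{k\in S}\big(R_k+N_E\,\mathrm E\log p_k\big)\le\mathrm E\log\det\Big(\mathbf I+\sum_{k\in S}p_k\mathbf H_k\mathbf H_k^H\Big)+\Delta\qquad\forall S. \tag{5}$$

*Theorem 3:* For every fading main channel there is a constant $c$, independent of $P_1,\dots,P_K$, for which the following hold.

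(a) Every achievable tuple is $(c\log\log P)$-feasible.

(b) If a tuple is $\Delta$-feasible with $\Delta\geq0$, then the rates $[R_k-\Delta-c]^+$ are achievable.

(c) $\mathcal D=\mathcal D_0$.

## IV. THE STATIC MAIN CHANNEL

Sections IV-A and IV-B give the achievable rates. Section IV-C introduces the notation and the lemma on which both converses rest. Section IV-D proves (4), and Section IV-E proves Corollary 1.

### A. Gaussian Codes and Orthogonal Transmission

This subsection applies to both models. Treat $T$ channel uses as one letter. In each letter, user $k$ sends $\mathbf U_k+\mathbf A_k\in\mathbb C^{M_kT}$, where $\mathbf U_k$ carries the codeword and $\mathbf A_k$ is artificial noise [7], [10]. These vectors are independent, zero mean and circularly symmetric Gaussian. We require that $\mathbf A_k$ has nonsingular covariance and that $\mathrm E\|\mathbf U_k+\mathbf A_k\|^2<TP_k$. Define

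$$\beta_k=\sup_{\mathbf G}I\big(\mathbf U_k;\mathbf G(\mathbf U_k+\mathbf A_k)\big),$$

where $\mathbf G$ ranges over block diagonal matrices with $T$ blocks of size $N_E\times M_k$.

*Lemma 1:* If $x\in\mathbb R_+^K$ satisfies $x(S)\le I(\mathbf U_S;\mathbf Y|\mathbf U_{S^c},\mathbf H)$ for all $S$, then the rates $[x_k-\beta_k]^+/T$ are achievable.

*Proof:* See Appendix A. ∎

By the Cauchy–Binet formula, if $\mathbf D$ is diagonal and nonnegative and $\mathbf B$ is a square submatrix of $\mathbf H$ on the columns $J$, then

$$\det(\mathbf I+\mathbf H\mathbf D\mathbf H^H)\ge|\det\mathbf B|^2\prod_{j\in J}D_{jj}. \tag{6}$$

In the fading model $\mathrm E\log|\det\mathbf B|>-\infty$. This follows by induction on the size of $\mathbf B$, because an entry $g$ with bounded density satisfies $\mathrm E\log|ag+b|\ge\log|a|-O(1)$ uniformly in $a\ne0$ and $b$.

Let $t$ be as in (3). In the static model, Rado's theorem on independent transversals [11] selects $t_k$ columns of each $\mathbf H_k$ so that all selected columns are linearly independent. In the fading model, select any $t_k$ columns. Take $T=1$. Let $\mathbf U_k$ have independent entries of variance $P/(2M_k)$ on the selected antennas and be zero elsewhere, and let $\mathbf A_k$ have covariance $\mathbf I/(2M_k)$.

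Then $\beta_k\le N_E\log(1+P)$, and (6) allows $x_k=[t_k\log P-O(1)]^+$. Under time sharing with independent codes the leakages add. Hence $\mathcal D_0\subseteq\mathcal D$ in both models.

### B. Proof of Theorem 2

In (3), at most one user can have $t_k=2$, so the largest sum in $\mathcal D_0$ is $1$. The upper bound $3/2$ is a case of (4). It remains to achieve $13/12$.

*Channel transformation.* The normals of the three column spaces are linearly independent. Using them as receive filters, and inverting a $2\times2$ matrix at each user, we may assume that the two antennas of user $k$ are connected with unit gain to receive antennas $k$ and $k+1$ respectively. Indices are taken modulo 3. The powers and the noise covariance change only by bounded factors.

Fix an integer $s\ge2$, and let $m=s^2$ and $T=6m$. Let $p$ be a sufficiently small constant multiple of $\sqrt P$. Constants in this subsection may depend on $s$.

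*Codewords.* Divide the $T$ channel uses into six groups $\mathcal T_{k,a}$ of size $m$, where $k\in\{1,2,3\}$ and $a\in\{k,k+1\}$. The entries of the vectors $\mathbf U_k$ are independent. During $\mathcal T_{k,a}$ their variances are as follows:

- User $k$ has variance $p^2$ toward antenna $a$, and $p$ toward its other antenna.
- The user not connected to antenna $a$ has variance $p^2$ on both antennas.
- The remaining user has variance $p$ on both antennas.

Every receive antenna thus gets a signal of variance $p^2$ at every channel use.

*Artificial noise.* To receive antenna $a$ we assign a $T\times4m$ matrix $\mathbf B_a$ and a $T\times m$ matrix $\mathbf C_a$. Toward antennas $k$ and $k+1$ respectively, user $k$ sends the noise

$$\sqrt p\,(\mathbf B_k\xi_k+\mathbf C_k\xi_k'),\qquad\sqrt p\,(-\mathbf B_{k+1}\xi_k+\mathbf C_{k+1}\xi_k''), \tag{7}$$

plus independent noise of unit variance on every entry. The vectors $\xi_k,\xi'_k,\xi''_k$ are private, independent and standard Gaussian.

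At antenna $a$, the terms (7) add up to $\sqrt p\,[\mathbf B_a(\xi_a-\xi_{a-1})+\mathbf C_a(\xi'_a+\xi''_{a-1})]$. The three differences $\xi_a-\xi_{a-1}$ sum to zero. Hence this noise occupies at most $8m+3m=11m$ of the $18m$ receive dimensions. If the matrices have bounded norms, then

$$I(\mathbf U_1,\mathbf U_2,\mathbf U_3;\mathbf Y)\ge(36m-11m)\log p-O(1). \tag{8}$$

*Lemma 2:* For all large $p$, there are matrices $\mathbf B_a,\mathbf C_a$ of norm $O(1)$ such that $\beta_k\le(4m+20s)\log p+O(1)$ for $k=1,2,3$.

*Proof:* See Appendix B. ∎

Apply Lemma 1 with $x_k=I(\mathbf U_k;\mathbf Y|\mathbf U_1,\dots,\mathbf U_{k-1})$. By (8) and Lemma 2, the sum rate is at least

$$\frac{25m-3(4m+20s)}{6m}\log p-O(1)=\Big(\frac{13}{12}-\frac5s\Big)\log P-O(1).$$

Letting $P\to\infty$ and then $s\to\infty$ proves Theorem 2.

*Remark 1:* The noise (7) spans $6m$ dimensions, but only $5m$ on either antenna. An eavesdropper that stays on one antenna finds $m$ dimensions free of this noise. It then misses the $m$ strong symbols that are sent only on the other antenna. Lemma 2 says that, up to $O(\sqrt m)$ dimensions, no state sequence obtains the gain without the loss. □

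### C. Notation and a Projection Lemma

We now omit the superscript $n$. We write $a\lesssim b$ if $a\le b+cn\log\log P$ for all large $n$, with $c$ independent of $n$, the powers and the code. We write $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$. Terms from Fano's inequality and from (2) are $o(n)$, and are absorbed by this notation.

Let $\Lambda=\lfloor\frac12\log P\rfloor$. A *profile* is a random vector $\sigma\in\{0,\dots,\Lambda\}^n$. Its size is

$$|\sigma|=2\sum_{i=1}^n\mathrm E\,\sigma(i).$$

Every profile has $H(\sigma)\le n\log(\Lambda+1)\lesssim0$. For a sequence $\mathbf X$ of complex vectors, define

$$[\mathbf X]_\sigma=\Big(\sigma,\ \big(\lfloor2^{-\sigma(i)}\mathbf X(i)\rfloor\big)_{i\le n}\Big),$$

where the floor acts on each real and imaginary part. Thus $[\mathbf X]_\sigma$ specifies, for each $i$, a cube of side $2^{\sigma(i)}$ that contains $\mathbf X(i)$. Constant profiles are denoted by their value.

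*Lemma 3:* Let $\mathbf X$ satisfy $\sum_i\mathrm E\|\mathbf X(i)\|^2\le nKP$, and let $C$ be a finite-valued random variable. Let $\mathbf V(i)=\mathbf G(i)\mathbf X(i)+\mathbf Z(i)$, where $\mathbf G(i)$ has $q$ rows. Suppose that all entries of all $\mathbf G(i)$ are independent, with uniformly bounded densities and second moments, and that $\mathbf G$, $\mathbf Z$ and $(\mathbf X,C)$ are independent.

(a) For every profile $\sigma$ such that $(\mathbf X,C,\sigma)$ is independent of $(\mathbf G,\mathbf Z)$,
$$I(\mathbf X;\mathbf V|\mathbf G,C)\lesssim H([\mathbf X]_\sigma|C)+q|\sigma|.$$

(b) There is a profile $\sigma$, generated from $(\mathbf X,C)$ and fresh randomness, such that
$$H([\mathbf X]_\sigma|C)+q|\sigma|\lesssim I(\mathbf X;\mathbf V|\mathbf G,C).$$

The constants depend only on $K$, the size of $\mathbf G(i)$ and the two bounds.

*Proof:* See Appendix C. ∎

### D. Converse for Theorem 1

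If $r_k\le N_E$, some eavesdropper recovers $\mathbf H_k\mathbf X_k$ exactly, and so $R_k=0$.

Now fix $S$ as in the theorem and put $w_k=r_k/(r_k-N_E)$. Relabel the users so that $S=\{1,\dots,\kappa\}$ and $w_1\ge\dots\ge w_\kappa$. The proof has three steps:

1) From the code of each user we construct a random covariance matrix at every channel use.
2) We replace the users, one at a time, by Gaussian noise with these covariances, and bound the information lost.
3) We add the resulting bounds.

*Step 1: The covariances.* Let $\Sigma_0(i)=\mathbf I$. Suppose that $\Sigma_{k-1}(i)\succeq\mathbf I$ has been defined for all $i$, and that the sequence $\Sigma_{k-1}$ is finite-valued and independent of the messages and inputs of users $k,\dots,\kappa$. Define

$$\bar{\mathbf X}_k(i)=\Sigma_{k-1}(i)^{-1/2}\mathbf H_k\mathbf X_k(i).$$

Let $\mathbf V(i)$ be $\mathbf G(i)\bar{\mathbf X}_k(i)$ plus independent unit noise, where the $\mathbf G(i)$ are $N_E\times N$ with i.i.d. $\mathcal{CN}(0,1)$ entries.

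The pair $(\mathbf G,\Sigma_{k-1})$ is independent of user $k$. Given this pair, $\mathbf V$ is a noisy version of the output of an admissible eavesdropper. Hence (2) gives $I(W_k;\mathbf V|\mathbf G,\Sigma_{k-1})\lesssim0$, that is,

$$I(\bar{\mathbf X}_k;\mathbf V|\mathbf G,\Sigma_{k-1})\lesssim I(\bar{\mathbf X}_k;\mathbf V|\mathbf G,\Sigma_{k-1},W_k).$$

Apply Lemma 3(b) on the left, and Lemma 3(a) with the zero profile on the right. We obtain a profile $\sigma_k$ such that $\Gamma_k=[\bar{\mathbf X}_k]_{\sigma_k}$ satisfies

$$H(\Gamma_k|\Sigma_{k-1})+N_E|\sigma_k|\lesssim H([\bar{\mathbf X}_k]_0|W_k,\Sigma_{k-1}). \tag{9}$$

Define

$$\mathbf Q_k(i)=\Big(4^{-\sigma_k(i)}\mathbf H_k^H\Sigma_{k-1}(i)^{-1}\mathbf H_k+P_k^{-1}\mathbf I\Big)^{-1},$$

$$\Sigma_k(i)=\Sigma_{k-1}(i)+\mathbf H_k\mathbf Q_k(i)\mathbf H_k^H,\qquad b_k=\sum_i\mathrm E\log\frac{\det\Sigma_k(i)}{\det\Sigma_{k-1}(i)}.$$

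Everything constructed so far is independent of users $k+1,\dots,\kappa$, so the recursion continues.

The matrix $\mathbf Q_k^{1/2}\mathbf H_k^H\Sigma_{k-1}^{-1}\mathbf H_k\mathbf Q_k^{1/2}$ at time $i$ has rank $r_k$ and norm at most $4^{\sigma_k(i)}$. Hence $b_k\le r_k(|\sigma_k|+n)$, and

$$b_k-N_E|\sigma_k|\lesssim b_k/w_k. \tag{10}$$

Since $\mathbf Q_k(i)\preceq P_k\mathbf I$, we also have

$$\sum_{k\in S}b_k=\sum_i\mathrm E\log\det\Sigma_\kappa(i)\le n\log\det\Big(\mathbf I+\sum_{k\in S}P_k\mathbf H_k\mathbf H_k^H\Big). \tag{11}$$

*Step 2: Replacing a user by noise.* Let $\mathbf Z_0=\mathbf Z$. Obtain $\mathbf Z_k$ from $\mathbf Z_{k-1}$ by adding, at time $i$, the matrix $\mathbf H_k\mathbf Q_k(i)^{1/2}$ times a fresh standard Gaussian vector. Thus $\mathbf Z_k(i)$ is conditionally $\mathcal{CN}(0,\Sigma_k(i))$. Fix $j\le\kappa$, and for $0\le k\le j$ let

$$J_k=I\Big(W_{k+1},\dots,W_j;\ \sum_{l=k+1}^j\mathbf H_l\mathbf X_l+\mathbf Z_k\ \Big|\ \Sigma_k\Big).$$

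*Lemma 4:* For $1\le k\le j$, we have $J_{k-1}\lesssim J_k+b_k-N_E|\sigma_k|$.

*Proof:* All quantities in this proof are conditioned on $\Sigma_{k-1}$. Write $W=W_k$, $W'=(W_{k+1},\dots,W_j)$ and $\Gamma=\Gamma_k$, and put

$$\mathbf F=\mathbf H_k\mathbf X_k,\qquad\mathbf L=\sum_{l=k+1}^j\mathbf H_l\mathbf X_l,\qquad\mathbf Y'=\mathbf F+\mathbf L+\mathbf Z_{k-1},\qquad\mathbf Y''=\mathbf F+\mathbf L+\mathbf Z_k.$$

The pair $(W',\mathbf L)$ is independent of $(W,\mathbf F,\Gamma)$ and of the noises. Hence

$$J_{k-1}\le I(W;\Gamma)+h(\mathbf Y'|\Gamma)-h(\mathbf Y'|\Gamma,W,W'). \tag{12}$$

Given $\Gamma$, the signal $\mathbf Y''$ is $\mathbf Y'$ plus independent noise. Therefore $h(\mathbf Y'|\Gamma)\le h(\mathbf Y''|\Gamma)$, and

$$\begin{aligned}h(\mathbf Y'|\Gamma,W,W')&=I(\mathbf L;\mathbf Y'|\Gamma,W,W')+h(\mathbf F+\mathbf Z_{k-1}|\Gamma,W)\\&\ge I(\mathbf L;\mathbf Y''|\Gamma,W,W')+h(\mathbf F+\mathbf Z_{k-1}|\Gamma,W)\\&=h(\mathbf Y''|\Gamma,W,W')-h(\mathbf F+\mathbf Z_k|\Gamma,W)+h(\mathbf F+\mathbf Z_{k-1}|\Gamma,W).\end{aligned}$$

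Next, expand $I(W,W';\mathbf Y''|\Gamma)$ by the chain rule. Revealing $\mathbf L$ in the first term and $\mathbf F$ in the second gives

$$I(W,W';\mathbf Y''|\Gamma)\le I(W;\mathbf F+\mathbf Z_k|\Gamma)+J_k.$$

Substituting these relations in (12), we find

$$J_{k-1}\le J_k+I(W;\Gamma)+h(\mathbf F+\mathbf Z_k|\Gamma)-h(\mathbf F+\mathbf Z_{k-1}|\Gamma,W).$$

Since $h(\mathbf Z_k|\Gamma)-h(\mathbf Z_{k-1})=b_k$, this reads

$$J_{k-1}\le J_k+b_k+I(W;\Gamma)+I(\mathbf F;\mathbf F+\mathbf Z_k|\Gamma)-I(\mathbf F;\mathbf F+\mathbf Z_{k-1}|\Gamma,W). \tag{14}$$

We bound the last two terms in turn. Let $\mathbf a_i$ be the lower corner of the cube that $\Gamma$ specifies at time $i$, and consider

$$f_i(\mathbf x)=4^{-\sigma_k(i)}\big\|\Sigma_{k-1}(i)^{-1/2}\mathbf H_k\mathbf x-\mathbf a_i\big\|^2+\|\mathbf x\|^2/P_k.$$

This function is nonnegative, and its quadratic part is $\mathbf x^H\mathbf Q_k(i)^{-1}\mathbf x$. Its minimizer $\mathbf c_i$ is determined by $\Gamma$. With $\mathbf e_i=\mathbf X_k(i)-\mathbf c_i$, completing the square gives

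$$\mathbf e_i^H\mathbf Q_k(i)^{-1}\mathbf e_i\le f_i(\mathbf X_k(i))\le2N+\|\mathbf X_k(i)\|^2/P_k.$$

Also, $\Sigma_k\succeq\mathbf H_k\mathbf Q_k\mathbf H_k^H$ implies $\mathbf H_k^H\Sigma_k^{-1}\mathbf H_k\preceq\mathbf Q_k^{-1}$. Mutual information is at most the average divergence from any reference law. Taking the reference law $\prod_i\mathcal{CN}(\mathbf H_k\mathbf c_i,\Sigma_k(i))$, we obtain

$$I(\mathbf F;\mathbf F+\mathbf Z_k|\Gamma)\le\log e\sum_i\mathrm E\big[\mathbf e_i^H\mathbf H_k^H\Sigma_k(i)^{-1}\mathbf H_k\mathbf e_i\big]\le n(2N+1)\log e. \tag{15}$$

After whitening, $\mathbf F+\mathbf Z_{k-1}$ becomes $\bar{\mathbf X}_k$ plus unit noise. Its integer part differs from that of $\bar{\mathbf X}_k$ by integers with bounded second moments, whose total entropy is $O(n)$. Hence

$$I(\mathbf F;\mathbf F+\mathbf Z_{k-1}|\Gamma,W)\gtrsim H([\bar{\mathbf X}_k]_0|\Gamma,W)\ge H([\bar{\mathbf X}_k]_0|W)-H(\Gamma|W)\gtrsim I(W;\Gamma)+N_E|\sigma_k|, \tag{16}$$

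where the last step is (9). Combining (14)–(16) proves the lemma. ∎

*Step 3: Summation.* Give the receiver the inputs of all users other than $1,\dots,j$. Fano's inequality yields $n\sum_{k\le j}R_k\lesssim J_0$. Since $J_j=0$, Lemma 4 and (10) give

$$n\sum_{k\le j}R_k\lesssim\sum_{k\le j}b_k/w_k,\qquad j=1,\dots,\kappa.$$

The numbers $b_k$ do not depend on $j$. Multiply the $j$th inequality by $w_j-w_{j+1}\ge0$, where $w_{\kappa+1}=0$, and add. The result is $n\sum_kw_kR_k\lesssim\sum_kb_k$, and (11) gives (4). Since $N_E<N$ and $w_k\le N$, all constants depend only on $K$ and $N$. This proves Theorem 1.

### E. Proof of Corollary 1

Discard the users with $r_k\le N_E$. By (4), every $d\in\mathcal D$ has the form $d_k=(1-N_E/r_k)t_k$, with $t$ in the polytope

$$\Big\{t:\ 0\le t_k\le r_k,\ \ \sum_kt_k\le N\Big\}.$$

Each vertex of this polytope is integral, is admissible in (3), and has at most one coordinate $t_k$ outside $\{0,r_k\}$. The difference

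$$(1-N_E/r_k)t_k-[t_k-N_E]^+$$

is zero for $t_k\in\{0,r_k\}$, and lies in $[0,N_E)$ otherwise. Writing $t$ as a convex combination of vertices proves (a). Under the hypothesis of (b), every coordinate of every vertex is $0$ or $M$, so the two bounds coincide.

## V. THE FADING MAIN CHANNEL

### A. Achievability

To prove Theorem 3(b), choose $T$ and a schedule of $T$ power vectors whose empirical law approximates the law of $(p_1,\dots,p_K)$. At each channel use, independently, let $\mathbf U_k$ and $\mathbf A_k$ have covariances $p_k\mathbf I/(2M_k)$ and $\mathbf I/(2M_k)$.

Then $\beta_k/T\le N_E\,\mathrm E\log p_k+O(1)$. Moreover, $I(\mathbf U_S;\mathbf Y|\mathbf U_{S^c},\mathbf H)/T$ is at least the expected log determinant in (5) minus a constant. Lemma 1 therefore applies with

$$x_k=T\,[R_k+N_E\,\mathrm E\log p_k-\Delta-O(1)]^+,$$

and (b) follows. The inclusion $\mathcal D_0\subseteq\mathcal D$ was proved in Section IV-A.

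### B. Converse

Let $\mathbf X$ be the stacked input and $W$ the tuple of messages. Write $\phi_k(\rho)=H([\mathbf X_k]_\rho)$, and let $\wedge$ denote the componentwise minimum. Since profiles have negligible entropy, the following hold for all profiles $\rho,\rho'$.

- (F1) If $A$ and $B$ are independent, then $I(A,\rho;B,\rho)\le2H(\rho)\lesssim0$. In particular, $H([\mathbf X]_\rho)\approx\sum_k\phi_k(\rho)$.
- (F2) $\phi_k(\rho\wedge\rho')-\phi_k(\rho')\approx H([\mathbf X_k]_\rho\,|\,[\mathbf X_k]_{\rho'})$, because dyadic cubes containing a common point are nested.
- (F3) If $\rho\le\rho'$, then $0\lesssim\phi_k(\rho)-\phi_k(\rho')\lesssim M_k(|\rho'|-|\rho|)$, because halving the side divides a cube into $4^{M_k}$ cubes.

*The receiver's profile.* Apply Lemma 3(b) to the main channel with $C=W$, and call the resulting profile $\sigma$. Fano's inequality gives $H(W)+I(\mathbf X;\mathbf Y|\mathbf H,W)\lesssim I(\mathbf X;\mathbf Y|\mathbf H)$. With Lemma 3(a), this yields

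$$H(W,[\mathbf X]_\sigma)+N|\sigma|\lesssim H([\mathbf X]_\rho)+N|\rho|$$

for every profile $\rho$ constructed independently of the fading and the noise. The choice $\rho=\sigma$ gives $H(W|[\mathbf X]_\sigma)\lesssim0$. Using (F1), we conclude that

$$H(W_k|[\mathbf X_k]_\sigma)\lesssim0,\qquad\sum_{k=1}^K\big(\phi_k(\sigma)-\phi_k(\rho)\big)\lesssim N(|\rho|-|\sigma|). \tag{17}$$

*The eavesdroppers' profiles.* Consider an eavesdropper with i.i.d. Gaussian gains that hears only user $k$. Argue as for (9), applying Lemma 3(b) with $P_k$ in place of $P$. We obtain a profile $\tau_k$ with $4^{\tau_k(i)}\le P_k$ such that

$$\phi_k(\tau_k)+N_E|\tau_k|\lesssim H([\mathbf X_k]_\rho|W_k)+N_E|\rho|.$$

Take $\rho=\sigma\wedge\tau_k$. By (17), $nR_k\lesssim I(W_k;[\mathbf X_k]_\rho)$. Therefore

$$nR_k+N_E\big(|\tau_k|-|\sigma\wedge\tau_k|\big)\lesssim\phi_k(\sigma\wedge\tau_k)-\phi_k(\tau_k). \tag{18}$$

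*Combining the profiles.* Let $\ell_k(i)=[\tau_k(i)-\sigma(i)]^+$, and let $A_u(i)=\{k:\ell_k(i)\ge u\}$ for $u=1,\dots,\Lambda$. These sets decrease with $u$. Fix $S$, and define the profile

$$\theta(i)=\sigma(i)+\#\{u:\ M(S\cap A_u(i))\ge N\}.$$

By (F2),

$$\phi_k(\sigma\wedge\tau_k)-\phi_k(\theta\wedge\tau_k)\approx H([\mathbf X_k]_\sigma|[\mathbf X_k]_{\theta\wedge\tau_k})\lesssim H([\mathbf X_k]_\sigma|[\mathbf X_k]_\theta)\approx\phi_k(\sigma)-\phi_k(\theta).$$

By (F3) and (17), the sum of the right side over $k\in S$ is $\lesssim N(|\theta|-|\sigma|)$. By (F3) again,

$$\phi_k(\theta\wedge\tau_k)-\phi_k(\tau_k)\lesssim M_k\big(|\tau_k|-|\theta\wedge\tau_k|\big).$$

The first bound contributes $2N$ for each pair $(i,u)$ with $M(S\cap A_u(i))\ge N$. The second, summed over $k\in S$, contributes $2M(S\cap A_u(i))$ for each remaining pair.

Now let $i$ be uniformly distributed and put $p_k=4^{\ell_k(i)}$, so that $1\le p_k\le P_k$. Summing (18) over $S$ and dividing by $n$ gives

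$$\sum_{k\in S}\big(R_k+N_E\,\mathrm E\log p_k\big)\le2\,\mathrm E\sum_{u=1}^\Lambda\min\{N,M(S\cap A_u(i))\}+c\log\log P. \tag{19}$$

List the numbers $p_k$, $k\in S$, each $M_k$ times. The quantity $2\sum_u\min\{N,M(S\cap A_u(i))\}$ is the logarithm of the product of the $\min\{N,M(S)\}$ largest entries of this list. Thus (6) turns (19) into (5), which proves (a).

To prove (c), let $v_A=2\,\mathrm E\,\#\{u:A_u(i)=A\}$ for each set $A$ of users. Then $\sum_Av_A\le\log P$ and $\mathrm E\log p_k=\sum_{A\ni k}v_A$. By (19), the vector with components

$$x_k=[R_k+N_E\,\mathrm E\log p_k-c\log\log P]^+$$

satisfies $x(S)\le\sum_Av_A\,r(S\cap A)$ for all $S$.

The polymatroid of a sum of rank functions is the Minkowski sum of their polymatroids [11]. Hence $x=\sum_Av_At_A$, where $t_A\ge0$ and $t_A(S)\le r(S\cap A)$ for all $S$. In particular, $t_A$ vanishes outside $A$. It follows that

$$R_k\le\sum_Av_A[t_{A,k}-N_E]^++c\log\log P.$$

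The polymatroid of $r$ has integral vertices and $t\mapsto[t-N_E]^+$ is convex, so each vector $([t_{A,k}-N_E]^+)_k$ lies in $\mathcal D_0$. Dividing by $\log P$ gives $\mathcal D\subseteq\mathcal D_0$. This proves Theorem 3.

## VI. DISCUSSION

### A. Other Secrecy Requirements and Eavesdroppers with Memory

The converses use only that the leakage in (2) is $o(n)$. They therefore hold under weak secrecy as well.

Reference [7] also asks about eavesdropper channels with memory. Suppose that $\tilde{\mathbf Y}(i)$ is an arbitrary linear function of the inputs at times $i-L,\dots,i$, for a fixed $L$. Insert $L$ idle channel uses after each letter. The eavesdropper then sees each letter through a matrix with at most $N_E(T+L)$ rows. The proof of Lemma 1 uses no further structure of this matrix. Hence $\mathcal D_0$ remains achievable as $T\to\infty$, and Theorem 1, Corollary 1 and Theorem 3(c) hold for this stronger eavesdropper.

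### B. Comparison with Related Work

- References [7], [8]: The model and the orthogonal scheme come from these papers. For $K=2$, the result of [8] is exact, and so is sharper than Corollary 1(a). Its converse uses eavesdroppers that monitor fixed subchannels. In ours, the eavesdropper of user $k$ changes at every channel use, with a law that depends on the codes of the preceding users. Lemma 1 extends the universal coding theorem of [7] to general covariances. Its proof combines soft covering [12], [13] with doubly exponential concentration, an approach used for discrete channels in [14].

- References [15]–[17]: These works dispense with instantaneous knowledge of the eavesdropper's channel, but let it fade with known statistics. One user can then protect another by jamming, which is impossible under (1). Aligning artificial noise at a legitimate receiver is an established idea [5], [18]. The new element in Theorem 2 is a power pattern that makes such alignment useful against every state sequence.

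- References [19]–[21]: Bounded densities as a model of imperfect channel knowledge, and the bound on the probability that two codewords have nearly the same image, come from the aligned image method of Davoodi and Jafar [19]. A related estimate underlies Kaufman's proof of Marstrand's projection theorem [20], of which [21] contains an entropy version. Lemma 3 turns this estimate into a minimum formula, analogous to Rado's formula for the rank of a transversal. The minimizing profile is what allows a code to be replaced by Gaussian noise in Lemma 4, even though the main channel is perfectly known there.

## VII. CONCLUSION

We have shown that in a multiple access channel, an unknown eavesdropper costs every user at least the fraction $N_E/r_k$ of its share of the receiver. For static channels in general position, this gives the s.d.o.f. region to within $N_E$, and exactly when the users have a common number of antennas that divides the receiver's. Orthogonal transmission can be strictly suboptimal for three users on a static channel. Under fading unknown to the transmitters, it achieves the s.d.o.f. region for any number of users.

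The exact region of a general static channel remains open, including the value in Theorem 2. We also do not know whether the terms $\log\log P$ can be replaced by constants.

## APPENDIX A
## PROOF OF LEMMA 1

Fix a small $\varepsilon>0$. User $k$ draws $2^{\nu[x_k-\varepsilon]^+}$ codewords of $\nu$ letters, i.i.d. from the law of $\mathbf U_k$. By the random coding theorem for multiple access channels [22] and the law of large numbers, with probability tending to one the codebooks have vanishing average error probability and meet the power constraints.

A user with $x_k\le\beta_k$ sends a uniformly chosen codeword and no message. Any other user divides its codebook into bins of size $B=2^{\nu(\beta_k+2\varepsilon)}$, and sends a uniformly chosen codeword from the bin indexed by $W_k$. The users are independent, so the leakage in (2) is at most $\sum_kI(W_k;\tilde{\mathbf H}_k\mathbf X_k)$. It suffices to treat one user, whose index we drop.

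Whiten the artificial noise. In each letter, replace the eavesdropper's matrix by one with the same row space and orthonormal rows. Let $\mathbf G$ be the resulting matrix for all $\nu$ letters, and let $q=O(\nu)$ be its number of rows. Let $f(\mathbf G)$ be the total variation distance between the output law given $W=w$ and the output law under i.i.d. Gaussian inputs, averaged over $w$.

The soft covering bound [12], [13] states that, for every threshold $\lambda$,

$$\mathrm Ef(\mathbf G)\le\Pr(\imath>\lambda)+\tfrac12\sqrt{2^\lambda/B},$$

where $\imath$ is the information density. Here $\imath=\mathrm E\imath+(\chi-\chi')\log e$, where $\mathrm E\imath\le\nu\beta$ and each of $\chi,\chi'$ is a sum of $q$ independent unit exponentials. Take $\lambda=\nu(\beta+\varepsilon)$. Chernoff's bound shows that $\mathrm Ef(\mathbf G)$ is exponentially small, uniformly in $\mathbf G$.

Changing one codeword changes $f(\mathbf G)$ by at most the reciprocal of the codebook size. With $\delta=2^{-\nu\varepsilon/2}$, McDiarmid's inequality gives

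$$\Pr\big(f(\mathbf G)>\mathrm Ef(\mathbf G)+\delta\big)\le\exp(-2B\delta^2)\le\exp(-2^{\nu\varepsilon}).$$

There are $2^{O(\nu)}$ patterns for the numbers of rows per letter. For each pattern, the admissible $\mathbf G$ contain a $\delta$-net in operator norm of size $2^{O(\nu^2)}$. Hence, with probability tending to one, $f$ is exponentially small on all these nets.

The total variation distance between $\mathcal{CN}(\mathbf a,\mathbf I)$ and $\mathcal{CN}(\mathbf b,\mathbf I)$ is at most $\|\mathbf a-\mathbf b\|$. Both the codebook and the Gaussian input have mean norm $O(\sqrt\nu)$. Moving to the nearest net point therefore changes $f$ by $O(\delta\sqrt\nu)$, so $\eta=\sup_{\mathbf G}f(\mathbf G)$ is exponentially small.

The joint law of the message and the eavesdropper's output is within $2\eta$ of the product of its marginals. By coupling and Fano's inequality, the leakage is at most $2\eta\log|\mathcal W|+h_2(2\eta)$, where $\mathcal W$ is the message set and $h_2$ is the binary entropy. This tends to zero. Letting $\varepsilon\to0$ proves the lemma.

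## APPENDIX B
## PROOF OF LEMMA 2

Draw all entries of the six matrices i.i.d. $\mathcal{CN}(0,1)$. With probability at least $1/2$, all their norms are below a constant. Call this event $\mathcal E$.

Fix $k$. Let $(g_i,g'_i)$ be the eavesdropper's gains at time $i$ from the two antennas of user $k$. We may assume $|g_i|^2+|g_i'|^2=1$, since scaling a nonzero row changes nothing and replacing a zero row cannot decrease the mutual information.

The artificial noise at the eavesdropper has covariance $\mathbf I+p\mathbf M\mathbf M^H$, where $\mathbf M$ is $T\times T$. For fixed gains, $\mathbf M$ has independent Gaussian entries. In row $i$ their variances are $1$ in the $4m$ columns of $\xi_k$, $|g_i|^2$ in the $m$ columns of $\xi'_k$, and $|g'_i|^2$ in the $m$ columns of $\xi''_k$. Put

$$\alpha=\sum_{i\in\mathcal T_{k,k}}[\log(p|g_i|^2)]^+,\qquad\alpha'=\sum_{i\in\mathcal T_{k,k+1}}[\log(p|g'_i|^2)]^+.$$

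Outside these two groups, user $k$ has variance $p^2$ on both antennas for $2m$ channel uses, and $p$ on both for $2m$ channel uses. On $\mathcal E$, Hadamard's inequality bounds the eavesdropper's mutual information by $\Psi+O(1)$, where

$$\Psi=8m\log p+\alpha+\alpha'-\log\det(\mathbf I+p\mathbf M\mathbf M^H).$$

*Fixed gains.* By symmetry, assume that $|g_i|^2\ge1/2$ for at least $3m$ values of $i$. Let $v_1\ge\dots\ge v_T$ be the numbers $|g'_i|^2$ in decreasing order. Let $J$ be the number of indices $1\le j\le m-s$ with $pv_{j+s}\ge1$.

List $J$ columns of $\xi''_k$, then the $m$ columns of $\xi'_k$, and then $4m-s$ columns of $\xi_k$. For the $j$th listed column, let $D_j$ be its squared distance from the span of the preceding ones, and let $\lambda_j$ be the $(j+s)$th largest of its variances. In the three parts of the list we have $\lambda_j=v_{j+s}$, $\lambda_j\ge1/2$ and $\lambda_j=1$ respectively. Since $v_j\le1$ and $\alpha'\le\sum_{j\le m}[\log(pv_j)]^+$,

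$$\sum_j\log(p\lambda_j)\ge(5m-2s)\log p+\alpha'-m. \tag{20}$$

Given the preceding columns, $D_j$ is the squared norm of the projection of a Gaussian vector onto a subspace of codimension at most $j-1$. By eigenvalue interlacing, the projected covariance has at least $s+1$ eigenvalues that are at least $\lambda_j$. Hence $D_j/\lambda_j$ conditionally dominates a sum of $s+1$ independent unit exponentials, whose moment of order $-s$ is $1/s!\le1$. It follows that $\mathrm E\prod_j(D_j/\lambda_j)^{-s}\le1$. By Markov's inequality,

$$\Pr\Big(\prod_jD_j/\lambda_j<p^{-3T/s}\Big)\le p^{-3T}. \tag{21}$$

Now $\det(\mathbf I+p\mathbf M\mathbf M^H)\ge\prod_jpD_j$. Also $3T/s=18s$ and $\alpha\le m\log p$. By (20) and (21), except with probability $p^{-3T}$,

$$\Psi\le(4m+20s)\log p+m. \tag{22}$$

*All gains.* There is a set of at most $(3\sqrt p)^{4T}$ gain sequences that approximates every gain sequence to within $p^{-1/2}$ at each time. The probability that (22) fails on this set for some user is at most $3^{4T+1}p^{-T}$. For large $p$, we can therefore fix matrices in $\mathcal E$ for which it never fails there.

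Passing from arbitrary gains to their approximation changes each singular value of $\sqrt p\,\mathbf M$, and each of $\sqrt p\,|g_i|$ and $\sqrt p\,|g'_i|$, by $O(1)$. Hence $\Psi$ changes by $O(1)$, which proves the lemma.

## APPENDIX C
## PROOF OF LEMMA 3

For (a), write

$$I(\mathbf X;\mathbf V|\mathbf G,C)\le H([\mathbf X]_\sigma|C)+I(\mathbf X;\mathbf V|\mathbf G,C,[\mathbf X]_\sigma).$$

Given $[\mathbf X]_\sigma$, subtract from $\mathbf V(i)$ the image under $\mathbf G(i)$ of the corner of the cube containing $\mathbf X(i)$. Each of the $q$ components then has conditional second moment $O(4^{\sigma(i)})$. By the Gaussian maximum entropy bound, the last term is at most $q|\sigma|+O(n)$.

For (b), let $U=[\mathbf X]_\Lambda$. Since $4^\Lambda>P/4$, its integer entries have bounded average second moment, so $H(U)=O(n)$. Let $\mu$ be the conditional law of $\mathbf X$ given $(C,U)$. Writing out the Gaussian densities, we have

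$$I(\mathbf X;\mathbf V|\mathbf G,C)\ge I(\mathbf X;\mathbf V|\mathbf G,C,U)=-nq\log e-\mathrm E\log\int\prod_ie^{-\|\mathbf Z(i)+\mathbf G(i)(\mathbf X(i)-\mathbf x(i))\|^2}\mu(d\mathbf x). \tag{23}$$

For a vector $\mathbf y$, let $s(\mathbf y)$ be the least integer $s\ge0$ such that all real and imaginary parts of $\mathbf y$ have modulus at most $2^s$. If $s(\mathbf y)\ge1$, some entry of $\mathbf y$ has modulus greater than $2^{s(\mathbf y)-1}$. Each component of $\mathbf G(i)\mathbf y$ then has density $O(4^{-s(\mathbf y)})$. The rows are independent, so

$$\mathrm E\,e^{-\|\mathbf Z(i)+\mathbf G(i)\mathbf y\|^2}\le c\,4^{-qs(\mathbf y)}.$$

This also holds when $s(\mathbf y)=0$, if $c\ge1$. Define

$$\omega(\mathbf X,\mathbf x)=\prod_i4^{-qs(\mathbf X(i)-\mathbf x(i))},\qquad\zeta=\int\omega(\mathbf X,\mathbf x)\,\mu(d\mathbf x).$$

Jensen's inequality over $(\mathbf G,\mathbf Z)$ in (23) gives

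$$I(\mathbf X;\mathbf V|\mathbf G,C)\ge-\mathrm E\log\zeta-O(n). \tag{24}$$

Given $(\mathbf X,C)$, draw $\hat{\mathbf X}$ from the law $\omega(\mathbf X,\mathbf x)\mu(d\mathbf x)/\zeta$, and put $\sigma(i)=s(\mathbf X(i)-\hat{\mathbf X}(i))$. The two sequences have the same value of $U$, so $\sigma(i)\le\Lambda$ and $\sigma$ is a profile. The average divergence of the conditional law of $\hat{\mathbf X}$ from $\mu$ equals $-q|\sigma|-\mathrm E\log\zeta$. Hence

$$I(\mathbf X;\hat{\mathbf X}|C,U)+q|\sigma|\le-\mathrm E\log\zeta. \tag{25}$$

Given $\hat{\mathbf X}$ and $\sigma$, each quantized coordinate in $[\mathbf X]_\sigma$ has at most three possible values. Therefore

$$H([\mathbf X]_\sigma|C)\le H(U)+H(\sigma)+I(\mathbf X;\hat{\mathbf X}|C,U,\sigma)+O(n)\le I(\mathbf X;\hat{\mathbf X}|C,U)+2H(\sigma)+O(n).$$

Together with (24), (25) and $H(\sigma)\lesssim0$, this proves (b).
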